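\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GQpD}{G_{\mathbb{Q}_p,\Delta}}
\newcommand{\DD}{D^\vee_\Delta}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\bs}{[\![}
\newcommand{\js}{]\!]}
\newcommand{\bg}{(\!(}
\newcommand{\jg}{)\!)}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
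\newtheorem{cor}[thm]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}

\title{Finiteness of the multivariable Montr\'eal functor\\ for $\GL_n(\Qp)$ by counting invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jakov\'ac and Z\'abr\'adi proved that Z\'abr\'adi's functor $\mathbb{V}^\vee\circ\DD$ takes finitely generated values on smooth $p$-power torsion representations of $\GL_n(\Qp)$ of finite length. We give a short proof which stays inside the smooth representation. Its main step compares two estimates for the dimension of the space of vectors fixed by a congruence subgroup, and uses that the complement of the big cell in the flag variety has measure zero. Noncommutative $(\varphi,\Gamma)$-modules, their equivariant sheaves and the Bruhat filtration are not needed. We also recover the theorems of the same authors on irreducible representations and on Breuil's functor.
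\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Colmez' Montr\'eal functor \cite{Colmez} passes from smooth $p$-power torsion representations of $\GL_2(\Qp)$ to Galois representations by way of $(\varphi,\Gamma)$-modules. Versions for groups of higher rank are due to Schneider and Vign\'eras \cite{SV}, Breuil \cite{Breuil} and Z\'abr\'adi \cite{Z1}. Z\'abr\'adi's functor $\DD$ uses one variable for each simple root. For $\GL_n(\Qp)$, the equivalence $\mathbb{V}$ of \cite{Z2,CKZ}, followed by duality, turns its values into representations of $\GQpD\times\Qp^\times$, where $\GQpD=\operatorname{Gal}(\overline{\Qp}/\Qp)^{n-1}$.

By definition $\DD(\pi)$ is only a projective limit of finitely generated modules. Jakov\'ac and Z\'abr\'adi \cite{JZ} showed that the limit is itself finitely generated when $\pi$ has finite length. Theirs is the only earlier proof known to us, and the purpose of this paper is to give a simpler one.

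\subsection{Main results and outline of the paper}

Let $\cO$ be the ring of integers of a finite extension of $\Qp$, with uniformizer $\varpi$ and residue field $k$. Our main goal is the following theorem (Corollary \ref{finite}).

\begin{thma}[{\cite[Theorem A]{JZ}}]\label{thmA}
Let $n\geq2$ and $h\geq1$. For every smooth finite length representation $\pi$ of $\GL_n(\Qp)$ over $\cO/\varpi^h$, the $\cO/\varpi^h$-module $\mathbb{V}^\vee\circ\DD(\pi)$ is finitely generated.
\end{thma}

No admissibility is assumed. In the notation of section \ref{notation}, $\DD(\pi)$ is the limit of the modules $M^\vee[1/X]$, where $M$ runs through a set $\cM(\pi)$ of subspaces of $\pi$. We write $\cM^0(\pi)$ for the set of those with $XM=M$. Theorem \ref{thmA} follows by d\'evissage from a more precise statement (Theorem \ref{main}), which is also essentially contained in \cite[\S2.4]{JZ}.

\begin{thma}\label{thmB}
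If a smooth representation $\pi$ of $\GL_n(\Qp)$ over $k$ is generated by some $M\in\cM^0(\pi)$, then $\pi$ is admissible and $\DD(\pi)=M^\vee[1/X]$.
\end{thma}

The proof in \cite{JZ} lifts $D=M^\vee[1/X]$ to a module over a completed localization of a noncommutative Iwasawa algebra. It constructs a lattice $D^\#$ and a noncommutative counterpart, and embeds $\pi^\vee$ into the sections of an equivariant sheaf on the flag variety. Each Bruhat cell is then treated by means of a subring attached to it and a noncommutative version of Colmez' $D^{\mathrm{nr}}$. We use none of these objects.

Let $V=\langle B_+M\rangle$ and $\pi_0=\langle BM\rangle$, let $K_m$ be the principal congruence subgroup of level $p^m$, and let $d$ be the dimension of the flag variety. Our proof has three steps.
\begin{enumerate}
\item $V$ is $N_0$-admissible, and $V^H/M$ is killed by a power of $X$ (Proposition \ref{Vadm}).
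\item The image of $\pi^{K_m}$ in $\pi/\pi_0$ has dimension $o(p^{md})$, because the complement of the big cell has measure zero (Proposition \ref{upper}).
\item If some $M'\in\cM^0(\pi)$ is not contained in $\pi_0$, then this dimension is at least a positive constant times $p^{md}$ for large $m$ (Proposition \ref{lower}).
\end{enumerate}
By steps 2 and 3 every $M'$ lies in $\pi_0$, and step 1 then forces $M'\subseteq M$.

The division into the big cell and its complement comes from \cite{JZ}. So do the statement of step 1 and two ideas in its proof: the use of torus elements which contract $H$ and centralize one simple root group, and a noetherian argument with graded pieces. Here a comparison of two lengths replaces the theory of $D^\#$, and Hilbert's basis theorem replaces a transfinite induction. The modules $M_m$ of section \ref{span} are a variant of those of Erd\'elyi and Z\'abr\'adi \cite[\S2.1]{EZ}. The spaces $V(U)$ of section \ref{count} are an elementary substitute for the sheaves of \cite{Colmez,SVZ,Z1}.

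The new part is the count in steps 2 and 3, which replaces the analysis of the Bruhat cells. The general idea of controlling a $(\varphi,\Gamma)$-module by the size of the Iwasawa module $\pi^\vee$ occurs, for $\GL_2$ over unramified fields, in \cite[\S3.1]{BHHMS}.

Section \ref{finiteness} contains the whole proof. In section \ref{applications}, which is not needed for Theorem \ref{thmA}, we deduce Theorems B and C of \cite{JZ}.

\subsection{The special case of $\GL_3(\Qp)$}

For $n=3$ the group $H\cong\Zp$ is the centre of the Heisenberg group $N_0$. Both $t_1=\diag(p,1,1)$ and $t_2=\diag(p,p,1)$ conjugate $H$ onto $H^p$, and $V$ is the union of the spaces
\[
M_m=\langle N_0t_1^mM\rangle=\langle N_0t_2^mM\rangle .
\]
The dual of the coinvariants $(M_m)_H$ is a lattice in $M^\vee[1/X_1X_2]$. The first description of $M_m$ shows that it has no poles along $X_2=0$, and the second that it has none along $X_1=0$. It is therefore bounded independently of $m$, which is the heart of step 1. For step 2, the number of $K_r$-orbits on the flag variety is of order $p^{3r}$, and only $O(p^{2r})$ of them meet the complement of the big cell.

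\subsection{Notations and preliminaries}\label{notation}

\subsubsection{The group}

Let $G=\GL_n(\Qp)$. Let $B=TN$ and $\Bb=T\overline N$ be the upper and lower triangular subgroups, and put $d=\dim N$. Write $K_0=\GL_n(\Zp)$, let $K_m\leq K_0$ be the kernel of reduction modulo $p^m$, and put $N_m=N\cap K_m$. Let $H\leq N_0$ consist of the matrices whose first superdiagonal vanishes (it is called $H_{\Delta,0}$ in \cite{JZ}). The groups $H_m=H\cap K_m$ are normal in $N_0$. We have $[N_0:N_m]=p^{md}$ and $[H:H_m]=p^{m(d-n+1)}$.

Put $T_+=\{t\in T\mid tN_0t^{-1}\subseteq N_0\}$ and $B_+=N_0T_+$. The monoid $T_+$ is generated by $T_0=T_+\cap T_+^{-1}$ and the elements $t_i=\diag(p,\dots,p,1,\dots,1)$ with $i$ entries $p$, for $1\leq i<n$. Let $s=t_1\cdots t_{n-1}$ and $z_i=st_i^{-1}$. On $N$, conjugation by $t_i$ multiplies the $(a,b)$ entry by $p$ if $a\leq i<b$ and fixes it otherwise. Hence
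\begin{equation}\label{contract}
s^mN_0s^{-m}\subseteq N_m,\qquad s^mHs^{-m}\subseteq H_{2m},\qquad z_i^mHz_i^{-m}\subseteq H_m .
\end{equation}
Angle brackets denote $k$-linear spans. If $U'\leq U$ has finite index and fixes $v$, then $\Tr_{U/U'}v=\sum_{u\in U/U'}uv$.

\subsubsection{The coefficient ring}

Let $R=k\bs N_0/H\js=k\bs X_1,\dots,X_{n-1}\js$, where $1+X_i$ is the elementary matrix with entry $1$ at $(i,i+1)$. Let $\fm$ be its maximal ideal and $X=X_1\cdots X_{n-1}$. Conjugation by $t\in T_+$ induces an endomorphism $\varphi_t$ of $R$. Thus $\varphi_{t_i}$ sends $X_i$ to $X_i^p$ and fixes the other variables.

We write $(\cdot)^\vee$ for Pontryagin duality, and operators act on duals by transposition. A smooth representation of a compact $p$-adic Lie group is \emph{admissible} if its dual is finitely generated over the Iwasawa algebra. For a pro-$p$ group it is equivalent to ask that the invariants be finite dimensional. These algebras are noetherian, so admissibility passes to subquotients and extensions.

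We call a smooth $R$-module $C$ \emph{divisible} if $XC=C$, that is, if $C^\vee$ has no $X$-torsion. The functor $\varphi_t^*=R\otimes_{\varphi_t,R}(\cdot)$ is induction from a subgroup of finite index. It is exact and commutes with duality. It preserves admissibility, divisibility, the rank of the dual, and the property of being killed by a power of $X$.

\subsubsection{The functor $\DD$}

Let $\pi$ be a smooth representation of $B$ over $k$. For $t\in T_+$ and $v\in\pi^H$ put $F_tv=\Tr_{H/tHt^{-1}}(tv)$. Then $F_tF_{t'}=F_{tt'}$, and $F_tf=\varphi_t(f)F_t$ for $f\in R$. Let $\cM(\pi)$ be the set of admissible $R$-submodules $M\subseteq\pi^H$ which are stable under all $F_t$ and finitely generated over $R[F_{t_1},\dots,F_{t_{n-1}}]$. This set is closed under finite sums. Let $\cM^0(\pi)$ be the subset of its divisible members. By definition
\[
\DD(\pi)=\varprojlim_{M\in\cM(\pi)}M^\vee[1/X].
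\]
The same definition is used over $\cO/\varpi^h$. For any $R$-submodule $M$ stable under all $F_t$ we have the linear maps
\[
\theta_t\colon\varphi_t^*M\to M,\quad f\otimes v\mapsto fF_tv,\qquad\text{with}\qquad \theta_{tt'}=\theta_t\circ\varphi_t^*\theta_{t'} .
\]
For $M\in\cM(\pi)$, the transpose of $\theta_t$ becomes invertible after inverting $X$ (Lemma \ref{etale}). The inverses make $M^\vee[1/X]$ an \'etale $T_+$-module.

\subsubsection{Results taken from the literature}

Apart from standard algebra, section \ref{finiteness} uses the following four results. The first three are basic properties of the functor and are used in \cite{JZ} as well.
\begin{enumerate}
\item[(F1)] \cite[Proposition 2.1]{Z1}. The ring $R[1/X]$ has no nonzero proper $T_0$-stable ideal. Applied to annihilators, this shows that a finitely generated torsion $R$-module with a semilinear action of $T_0$ is killed by a power of $X$.
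\item[(F2)] \cite[Theorem A]{Z1}. An exact sequence $0\to\pi'\to\pi\to\pi''\to0$ of smooth representations over $\cO/\varpi^h$ gives an exact sequence $\DD(\pi'')\to\DD(\pi)\to\DD(\pi')\to0$.
\item[(F3)] \cite{Z2,CKZ}. The functor $\mathbb{V}$ is an equivalence from finitely generated \'etale $T_+$-modules over $(\cO/\varpi^h)\bs N_0/H\js[1/X]$ to continuous representations of $\GQpD\times\Qp^\times$ on finitely generated $\cO/\varpi^h$-modules. We need this only to translate the final statements.
\item[(F4)] Harris' theorem \cite{Harris}, in the form \cite[Theorem 2.1]{BLLS}. If $Q$ is an admissible representation of $N_r$ over $k$ and $Q^\vee$ has rank $\rho$ over $k\bs N_r\js$, then
\[
\dim Q^{N_m}=\rho\,p^{(m-r)d}+O(p^{m(d-1)})\qquad(m\to\infty).
\]
The reference treats $k=\mathbb{F}_p$, and the general case follows by restriction of scalars.
\end{enumerate}

\section{Finiteness properties of the functor $\DD$}\label{finiteness}

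\subsection{Divisible modules}\label{divisible}

In this subsection and the next, $\pi$ is a smooth representation of $B$ over $k$. We first recall the \'etale property \cite[Proposition 2.3]{Z1} together with its proof.

\begin{lem}\label{etale}
For $M\in\cM(\pi)$ and $t\in T_+$, the kernel and cokernel of $\theta_t$ are killed by a power of $X$. In particular, $\theta_t$ is onto if $M\in\cM^0(\pi)$.
\end{lem}
\begin{proof}
By composition we may assume $t=t_i$. The cokernel is generated over $R[F_{t_j}\mid j\neq i]$ by finitely many vectors, and $X_i$ is central in this ring. So a power of $X_i$ kills the cokernel. As $M^\vee$ and $(\varphi_t^*M)^\vee$ have the same rank, it follows that $(\Ker\theta_t)^\vee$ is torsion. Now apply (F1).
\end{proof}

For an admissible $R$-module $M$ the chain $X^aM$ becomes constant, since $M^\vee$ is noetherian. Its limit $M^0$ is divisible, and $(M^0)^\vee[1/X]=M^\vee[1/X]$.

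\begin{lem}\label{divpart}
Let $M\subseteq\pi^H$ be an admissible $R$-submodule stable under all $F_t$. Suppose that a power of $X$ kills the cokernel of $\theta_s$, as it does for $M\in\cM(\pi)$. Then $M^0\in\cM^0(\pi)$, and there is a finite dimensional subspace $W\subseteq M^0$ with
\begin{equation}\label{W}
W\subseteq RF_sW\qquad\text{and}\qquad M^0=\bigcup_{j\geq0}RF_s^jW .
\end{equation}
\end{lem}
\begin{proof}
Since $\varphi_t(X)\in XR$, the module $M^0$ is stable under all $F_t$. The map $\theta_s\colon\varphi_s^*M^0\to M^0$ is onto, because its cokernel is divisible and killed by a power of $X$. Apply the Artin--Rees lemma to the dual inclusion $(M^0)^\vee\subseteq(\varphi_s^*M^0)^\vee$. It gives $b\geq0$ such that
\[
\theta_s\bigl((\varphi_s^*M^0)[\fm^{j+b}]\bigr)\supseteq M^0[\fm^j]\qquad\text{for all }j\geq0,
\]
where $[I]$ denotes the part killed by an ideal $I$. By flatness and $\varphi_s(\fm)\subseteq\fm^p$ we have $\varphi_s^*(M^0[\fm^j])\supseteq(\varphi_s^*M^0)[\fm^{pj}]$. So for $j>b$ we get
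\[
RF_s(M^0[\fm^j])\supseteq M^0[\fm^{pj-b}]\supseteq M^0[\fm^{j+1}].
\]
Take $W=M^0[\fm^{b+1}]$.
\end{proof}

\begin{lem}\label{kernels}
Let $M\in\cM^0(\pi)$ and put $C_t=\Ker\theta_t$.
\begin{enumerate}
\item[(a)] If $z$ is a power of $z_i$, then the localization of $C_z^\vee$ at the prime ideal $(X_i)$ is zero.
\item[(b)] If $M\neq0$, there is $w\in M$ with the following property. For every $m$, the $p^{m(n-1)}$ vectors $uF_s^mw$, where $u$ runs through representatives of $N_0/HN_m$, are linearly independent.
\end{enumerate}
\end{lem}
\begin{proof}
As all $\theta_t$ are onto, there are exact sequences
\begin{equation}\label{cocycle}
0\to\varphi_t^*C_{t'}\to C_{tt'}\to C_t\to0 .
\end{equation}

(a) Let $\lambda(t)$ be the length of $(C_t^\vee)_{(X_i)}$ over the discrete valuation ring $R_{(X_i)}$. It is finite by Lemma \ref{etale}. The maps $\varphi_s$ and $\varphi_z$ induce local endomorphisms of this ring, sending the uniformizer $X_i$ to $X_i^p$ and to $X_i$ respectively. So $\varphi_s^*$ multiplies lengths by $p$, while $\varphi_z^*$ preserves them. Using \eqref{cocycle} for $sz=zs$ in both orders gives
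\[
\lambda(s)+p\lambda(z)=\lambda(z)+\lambda(s).
\]
Hence $\lambda(z)=0$.

(b) Suppose that $X^a$ kills $C_s$. By \eqref{cocycle}, $C_{s^m}$ is killed by $X^{a(1+p+\dots+p^{m-1})}$, hence by $X^{ap^m}=\varphi_s^m(X^a)$. Choose $w$ with $X^aw\neq0$. A relation $\sum c_uuF_s^mw=0$ with $c_u\in k$ says that $\sum c_uu\otimes w\in C_{s^m}$. It therefore implies $\sum c_uu\otimes X^aw=0$ in $\varphi_{s^m}^*M=\bigoplus_uu\otimes M$. So all $c_u$ vanish.
\end{proof}

\subsection{Finiteness properties of the $B_+$-span}\label{span}

Fix $M\in\cM^0(\pi)$ and put $V=\langle B_+M\rangle$. Our aim in this subsection is Proposition \ref{Vadm}. For $m\geq0$ and $t\in T_+$ with $tHt^{-1}\subseteq H_m$ define
\[
\tau_{m,t}(v)=\Tr_{H_m/tHt^{-1}}(tv)\quad(v\in\pi^H),\qquad M_m=\langle N_0\,\tau_{m,t}(M)\rangle\subseteq V^{H_m}.
\]
Note that $\tau_{m,t}(uv)=tut^{-1}\tau_{m,t}(v)$ for $u\in N_0$.

\begin{lem}\label{Mm}
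The space $M_m$ does not depend on $t$. We have $M_0=M$ and $\Tr_{H_m/H_{m'}}M_{m'}=M_m$ for $m'\geq m$. Moreover, $V=\bigcup_mM_m$.
\end{lem}
\begin{proof}
Transitivity of traces gives $\tau_{m,tt'}=\tau_{m,t}\circ F_{t'}$, and $\langle N_0F_{t'}M\rangle=M$ by Lemma \ref{etale}. So $t$ and $tt'$ define the same space for every $t'\in T_+$. Since $T_+$ is commutative, $M_m$ is independent of $t$. Taking $t=1$ gives $M_0=M$. Using the same $t$ for $m$ and $m'$ gives the formula for the trace, and in particular $M_m\subseteq M_{m'}$.

It remains to see that $\bigcup M_m$ is stable under each $t'\in T_+$. Choose $m'\geq m$ with $H_{m'}\subseteq t'H_mt'^{-1}$, and let $t=s^{m'}$. Then $t'\tau_{m,t}(v)=\Tr_{t'H_mt'^{-1}/H_{m'}}\tau_{m',t't}(v)$, so $t'M_m\subseteq M_{m'}$.
\end{proof}

\begin{lem}\label{bounded}
The coinvariants $(M_m)_H$ are divisible. There is an integer $c$, independent of $m$, such that $X^c$ kills the kernel of $\Tr_{H/H_m}\colon(M_m)_H\to M$.
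\end{lem}
\begin{proof}
Whenever $tHt^{-1}\subseteq H_m$, the map $\theta_t$ is the composite of the surjections
\[
\varphi_t^*M\twoheadrightarrow(M_m)_H\twoheadrightarrow M
\]
given by $f\otimes v\mapsto f\tau_{m,t}(v)$ and by the trace. In particular $(M_m)_H$ is divisible. Put $L=M^\vee$ and $L_m=((M_m)_H)^\vee$. Then $L\subseteq L_m$, and $L_m/L$ embeds into $C_t^\vee$. So $L_m\subseteq L[1/X]$ by Lemma \ref{etale}.

By (F1) and divisibility, $L$ is torsion free. Fix an embedding of $L$ into a free module $R^\rho$. By \eqref{contract} we may take $t=z_i^m$ above. Lemma \ref{kernels}(a) then shows that the elements of $L_m\subseteq R[1/X]^\rho$ have no pole along $X_i=0$. This holds for all $i$, and $R$ is factorial, so
\[
L_m\subseteq R^\rho\cap L[1/X].
\]
The right hand side is finitely generated and independent of $m$. Hence a fixed power of $X$ kills $L_m/L$, which is the dual of the kernel in question.
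\end{proof}

To pass from coinvariants to invariants we filter $\Omega=k\bs H\js$. Let $H^{(j)}\leq N_0$ consist of the matrices whose first $j$ superdiagonals vanish. Thus $H^{(0)}=N_0$, $H^{(1)}=H$, $H^{(n-1)}=1$ and
\begin{equation}\label{comm}
[H^{(i)},H^{(j)}]\subseteq H^{(i+j+1)} .
\end{equation}
Put $J_0=\Omega$. For $i\geq1$ let $J_i$ be the closed ideal generated by the products $(h_1-1)\cdots(h_r-1)$ with $h_a\in H^{(j_a)}$, $j_a\geq1$ and $\sum j_a\geq i$. Then $J_1$ is the augmentation ideal, $J_iJ_j\subseteq J_{i+j}$, and $J_{ni}\subseteq J_1^i\subseteq J_i$. So the $J_i$ form a basis of open neighbourhoods of $0$.

The graded ring $S=\bigoplus S_i$, where $S_i=J_i/J_{i+1}$, is generated by the finite dimensional spaces $S_1,\dots,S_{n-2}$. By \eqref{comm} it is commutative, and conjugation by $N_0$ is trivial on it. In particular $S\otimes_kR$ is noetherian.

\begin{pro}\label{Vadm}
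The representation $V$ of $N_0$ is admissible, and a power of $X$ kills $V^H/M$.
\end{pro}
\begin{proof}
View a locally constant function $f\colon H\to k$ as a continuous linear form on $\Omega$. If $f$ factors through $H/H_m$, put $[f]=\sum_{h\in H/H_m}f(h^{-1})h$. By Lemma \ref{Mm} the space $[f]M_m$ does not depend on $m$. For $b\in\Omega$ we have $b[f]=[f(\cdot\,b)]$ and $[f]b=[f(b\,\cdot)]$. Define
\[
V_i=\sum_{f(J_{i+1})=0}[f]M_m\quad(i\geq0),\qquad V_i=0\quad(i<0).
\]
These spaces are $N_0$-stable, and $V_0=M$ and $J_jV_i\subseteq V_{i-j}$. Taking for $f$ the characteristic function of $H_m$ shows that $\bigcup V_i=V$. Therefore, with $\gr_iV=V_i/V_{i-1}$ and $P_i=(\gr_iV)^\vee$, the sum $P=\bigoplus P_i$ is a graded $S\otimes_kR$-module with $P_0=M^\vee$.

Given $i$, choose $m$ with $H_m-1\subseteq J_{i+1}$, and consider
\[
S_i^\vee\otimes_k(M_m)_H\longrightarrow\gr_iV\longrightarrow\operatorname{Hom}_k(S_i,M)=S_i^\vee\otimes_kM .
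\]
The first map sends $f\otimes v$ to $[f]v$, where $f$ is extended in any way to $\Omega/J_{i+1}$. It is well defined because $f((h-1)\,\cdot)$ vanishes on $J_i$ for $h\in H$, and it is onto. The second map sends $v$ to $(b\mapsto bv)$. Both maps are $R$-linear, since $N_0$ acts trivially on $S_i$. For $b\in J_i$ we have $b[f]=f(b)\Tr_{H/H_m}$, so the composite is $\id\otimes\Tr_{H/H_m}$.

By Lemma \ref{bounded}, $\gr_iV$ is divisible and $X^c$ kills the kernel of the second map. Dually, $X$ is injective on $P_i$ and $X^cP_i\subseteq S_iP_0$. So multiplication by $X^c$ embeds $P$ into the finitely generated module $SP_0$. As $S\otimes_kR$ is noetherian, $P$ is finitely generated. Consequently $P/S_{>0}P$ is a finitely generated $R$-module, and its part of positive degree is killed by $X^c$.

The submodules $Y_i=(V^H\cap V_i)/(V^H\cap V_{i-1})$ of $\gr_iV$ are killed by $S_{>0}$. Hence $\bigoplus Y_i^\vee$ is a graded quotient of $P/S_{>0}P$. So the $Y_i$ are admissible, almost all of them vanish, and $X^cY_i=0$ for $i>0$. Since $Y_0=M$, a power of $X$ kills $V^H/M$. Moreover $V^H$ is admissible, so $V^{N_0}$ is finite dimensional.
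\end{proof}

\subsection{Counting invariants on $G/\Bb$}\label{count}

Now let $\pi$ be a smooth representation of $G$ over $k$ which is generated by $M\in\cM^0(\pi)$. We keep the notation $V=\langle B_+M\rangle$ and choose $W$ as in \eqref{W}. Since $M_m\subseteq\langle N_0s^mM\rangle$, Lemma \ref{Mm} shows that $V$ is the increasing union
\begin{equation}\label{VW}
V=\bigcup_{j\geq0}\langle N_0s^jW\rangle .
\end{equation}
Let $\cC=N\Bb/\Bb$ be the big cell of $G/\Bb$, and let $\cC_0=N_0\Bb/\Bb$. The translates $g\cC_0$, for $g\in G$, are compact open sets and form a basis of the topology. For an open set $U\subseteq G/\Bb$ put
\[
V(U)=\sum_{g\in G,\ g\cC_0\subseteq U}gV .
\]
Clearly $gV(U)=V(gU)$.

\begin{lem}\label{cover}
If $U=\bigcup_ig_i\cC_0$, then $V(U)=\sum_ig_iV$. Consequently $V(\bigcup_iU_i)=\sum_iV(U_i)$ for any open sets $U_i$.
\end{lem}
\begin{proof}
Let $g\cC_0\subseteq U$. Finitely many of the $g_i\cC_0$ cover $g\cC_0$. So for every $u\in N_0$ we can write $gu=g_iu't\bar u$ with $u'\in N_0$, where $t$ and $\bar u$ lie in compact subsets of $T$ and $\overline N$ that do not depend on $u$. For all large $j$, uniformly in $u$, we have $ts^j\in T_+$, and $s^{-j}\bar us^j$ fixes $W$ pointwise. Then
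\[
gus^jW=g_iu'ts^j(s^{-j}\bar us^j)W=g_iu'ts^jW\subseteq g_iV .
\]
By \eqref{VW} we obtain $gV\subseteq\sum g_iV$.
\end{proof}

We have $V(G/\Bb)=\pi$. The $B$-subrepresentation $\pi_0=V(\cC)$ is the increasing union of the spaces $s^{-j}V$, so it equals $\langle BM\rangle$. Put
\[
\delta(m)=\dim\operatorname{Im}\bigl(\pi^{K_m}\to\pi/\pi_0\bigr).
\]

\begin{pro}\label{upper}
The representation $\pi$ is admissible, and $\delta(m)=o(p^{md})$.
\end{pro}
\begin{proof}
By Proposition \ref{Vadm}, $V^\vee$ is generated over $k\bs N_0\js$ by a finite number $e$ of elements. Fix $r\geq1$. By the Iwahori factorization, the $K_r$-orbit of the base point of $G/\Bb$ is
\[
O_r=N_r\Bb/\Bb=\bigcup_{u\in N_r}us^r\cC_0 .
\]
So $V(O_r)$ is $K_r$-stable. By Lemma \ref{cover} it is, as a representation of $N_r$, a quotient of $\Ind_{s^rN_0s^{-r}}^{N_r}s^rV$. The dual of this induced representation is generated by $e$ elements over $k\bs N_r\js$. Hence for every $K_r$-equivariant quotient $Q$ of $V(O_r)$, the $k\bs N_r\js$-module $Q^\vee$ is finitely generated of rank at most $e$. Since $Q^{K_m}\subseteq Q^{N_m}$, the representation $Q$ is admissible, and (F4) gives
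\begin{equation}\label{oneorbit}
\limsup_{m\to\infty}p^{-md}\dim Q^{K_m}\leq e\,p^{-rd}.
\end{equation}
The group $K_0$ normalizes all $K_m$ and permutes the finitely many $K_r$-orbits $O$ transitively. So the same conclusions hold for the quotients of every $V(O)$. In particular $\pi=\sum_OV(O)$ is admissible.

Let $b_r$ be the number of $K_r$-orbits not contained in $\cC$. Let $\sigma_r\subseteq\pi_0$ be the sum of the $V(O)$ over the remaining orbits. Then $\pi/\sigma_r$ has a $K_r$-stable filtration with $b_r$ graded pieces, each a quotient of some $V(O)$. Taking invariants is left exact, and $\delta(m)\leq\dim(\pi/\sigma_r)^{K_m}$ for $m\geq r$. So \eqref{oneorbit} yields
\[
\limsup_{m\to\infty}p^{-md}\delta(m)\leq e\,b_rp^{-rd}.
\]

Let $\mu$ be the $K_0$-invariant measure on $G/\Bb$ with $\mu(\cC_0)=1$. Every $K_r$-orbit has measure $p^{-rd}$. Thus $b_rp^{-rd}$ is the measure of the union of the orbits which meet the closed set $(G/\Bb)\setminus\cC$. As $r\to\infty$ these unions decrease to that set. It has measure zero, because its preimage in $K_0$ is the zero set of a nonzero polynomial, the product of the lower right corner minors. Hence $b_rp^{-rd}\to0$.
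\end{proof}

For the opposite estimate we need a supply of fixed vectors.

\begin{lem}\label{fixed}
Let $w\in\pi^H$ be fixed by $K_c$, where $c\geq1$. For $m\geq c$ the vector $w_m=\tau_{m,s^m}(w)$ is fixed by $K_{m+c}$.
\end{lem}
\begin{proof}
Let $U_1,\dots,U_{n-1}\leq N$ be the simple root groups. The Iwahori factorization gives
\[
K_{m+c}=H_{m+c}\cdot\prod_i(U_i\cap K_{m+c})\cdot(\Bb\cap K_{m+c}).
\]
All factors after the first lie in $s^mK_cs^{-m}$, so they fix $s^mw$. Hence $s^mw$ has the same orbit under $H_{m+c}$ as under $K_{m+c}$. By \eqref{contract} we have $s^mHs^{-m}\subseteq H_{m+c}$, and $\tau_{m+c,s^m}(w)$ is an integer multiple of the sum of this orbit. It is therefore fixed by $K_{m+c}$. So is $w_m=\Tr_{H_m/H_{m+c}}\tau_{m+c,s^m}(w)$, as $K_{m+c}$ is normal in $K_0$.
\end{proof}

\begin{pro}\label{lower}
If some $M'\in\cM^0(\pi)$ is not contained in $\pi_0$, then there is $c$ such that $\delta(m+c)\geq p^{md}$ for all $m\geq c$.
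\end{pro}
\begin{proof}
Denote images in $\pi/\pi_0$ by a bar. The image of $M'$ is a nonzero member of $\cM^0(\pi/\pi_0)$. Choose $w\in M'$ such that $\bar w$ is as in Lemma \ref{kernels}(b), and let $c$ and $w_m$ be as in Lemma \ref{fixed}. With $u$ running through representatives of $N_0/HN_m$, consider the $H$-equivariant map
\[
\bigoplus_uk[H/H_m]\longrightarrow\pi/\pi_0,\qquad(a_u)_u\longmapsto\sum_ua_uu\bar w_m .
\]
The $H$-invariants of the source have a basis consisting of the elements $\sum_{h\in H/H_m}h$, one in each summand. These map to the linearly independent vectors $u\Tr_{H/H_m}\bar w_m=uF_s^m\bar w$. So the kernel has no nonzero $H$-invariants. It is therefore zero, since $H/H_m$ is a $p$-group.

The source has dimension $p^{m(n-1)}p^{m(d-n+1)}=p^{md}$. Its image lies in the image of $\pi^{K_{m+c}}$, because $\pi^{K_{m+c}}$ is $N_0$-stable and contains $w_m$.
\end{proof}

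\begin{thm}\label{main}
Let $\pi$ be a smooth representation of $G$ over $k$ generated by $M\in\cM^0(\pi)$. Then $\pi$ is admissible, $M$ is the largest member of $\cM^0(\pi)$, and $\DD(\pi)=M^\vee[1/X]$.
\end{thm}
\begin{proof}
Admissibility is part of Proposition \ref{upper}. Let $M'\in\cM^0(\pi)$. By Propositions \ref{upper} and \ref{lower} we have $M'\subseteq\pi_0=\bigcup s^{-j}V$. Write $M'$ as the increasing union of the $RF_s^jW'$, as in \eqref{W}. Since $W'$ is finite dimensional, $s^jW'\subseteq V$ for all large $j$. Hence $M'\subseteq V^H$. As $M'$ is divisible, Proposition \ref{Vadm} gives $M'\subseteq M$.

By Lemma \ref{divpart}, every $M''\in\cM(\pi)$ containing $M$ now satisfies $(M'')^0=M$. So the projective system defining $\DD(\pi)$ is constant from $M$ onwards.
\end{proof}

\begin{cor}\label{finite}
If $\pi$ is a smooth finite length representation of $G$ over $\cO/\varpi^h$, then $\DD(\pi)$ is a finitely generated \'etale $T_+$-module, and $\mathbb{V}^\vee\circ\DD(\pi)$ is finitely generated over $\cO/\varpi^h$.
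\end{cor}
\begin{proof}
By (F3) it suffices to prove the first assertion. By (F2) and induction on the length we may assume that $\pi$ is irreducible. Then $\varpi\pi=0$, so $\pi$ is a representation over $k$. If $\DD(\pi)\neq0$, Lemma \ref{divpart} provides a nonzero $M\in\cM^0(\pi)$. It generates $\pi$, and Theorem \ref{main} applies.
\end{proof}

\section{Applications to irreducible representations}\label{applications}

\subsection{Irreducibility and isomorphisms}

Once Theorem \ref{main} is available, the next statement follows by the same argument as in \cite{JZ}.

\begin{cor}[{\cite[Theorem C]{JZ}}]
Let $\pi_1,\pi_2$ be irreducible smooth representations of $G$ over $k$, with $\DD(\pi_1)\neq0$. Then $\pi_1$ is admissible and $\mathbb{V}^\vee\circ\DD(\pi_1)$ is irreducible. If $\mathbb{V}^\vee\circ\DD(\pi_1)\cong\mathbb{V}^\vee\circ\DD(\pi_2)$, then $\pi_1\cong\pi_2$.
\end{cor}
\begin{proof}
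By (F3) we may argue with \'etale modules. We first note that, for any $\pi$ and $M\in\cM^0(\pi)$, every \'etale quotient $D'$ of $M^\vee[1/X]$ comes from a member $M'\subseteq M$ of $\cM^0(\pi)$. Indeed, let $L'$ be the image of $M^\vee$ in $D'$. The isomorphism $D'\to\varphi_t^*D'$ restricts to an injection $L'\to\varphi_t^*L'$ compatible with the transpose of $\theta_t$. So the divisible submodule $M'=(L')^\vee$ of $M$ satisfies $\theta_t(\varphi_t^*M')=M'$ for all $t$, and Lemma \ref{divpart} applies.

Every nonzero member of $\cM^0(\pi_1)$ generates $\pi_1$. By Theorem \ref{main}, $\pi_1$ is admissible and there is exactly one such member. Hence $D=\DD(\pi_1)$ is irreducible.

Suppose that also $\DD(\pi_2)\cong D$. The sum map $D\oplus D\to D$ defines a member of $\cM^0(\pi_1\oplus\pi_2)$ with nonzero projections to both summands. The subrepresentation $\pi'$ which it generates maps onto $\pi_1$ and onto $\pi_2$. By Theorem \ref{main} we have $\DD(\pi')\cong D$, so $\pi'\neq\pi_1\oplus\pi_2$. Thus $\pi'$ is irreducible, and $\pi_1\cong\pi'\cong\pi_2$.
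\end{proof}

\subsection{Breuil's functor}

Let $\ell\colon N_0\to\Zp$ be the sum of the entries on the first superdiagonal, and let $H'=\Ker\ell$. Put $R'=k\bs N_0/H'\js=k\bs Y\js$, so that $\ell\colon R\to R'$ sends each $X_i$ to $Y$. Let $\xi(x)=\diag(x^{n-1},\dots,x,1)$. Breuil's functor $D^\vee_\xi$ \cite{Breuil} is defined in the same way as $\DD$, with $H'$, $R'$, $Y$ and $\xi(\Zp^\times)$ in place of $H$, $R$, $X$ and $T_0$. The operators $F_{t_i}$ are replaced by the single operator $F'=\Tr_{H'/sH's^{-1}}\circ s$. Lemmas \ref{etale}, \ref{divpart} and \ref{kernels}(b) hold in this one-variable setting with the same proofs.

\begin{cor}[{\cite[Theorem B]{JZ}}]
Let $\pi$ be an irreducible smooth representation of $G$ over $k$ with $\DD(\pi)\neq0$. Then $D^\vee_\xi(\pi)\cong k\bg Y\jg\otimes_{\ell,R}\DD(\pi)$. In particular, $D^\vee_\xi(\pi)$ is finite dimensional.
\end{cor}
\begin{proof}
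Take $0\neq M\in\cM^0(\pi)$ and use the notation of section \ref{count}. Put $H'_m=H'\cap K_m$. We have $H'_m=H_m\cdot s^mH's^{-m}$ and $H_m\cap s^mH's^{-m}=s^mHs^{-m}$. So for $w\in\pi^{H'}$ the vector $w_m$ of Lemma \ref{fixed} equals $\Tr_{H'_m/s^mH's^{-m}}(s^mw)$. The proof of Proposition \ref{lower} therefore works with $H'$ in place of $H$; there are now $p^m$ summands of dimension $p^{m(d-1)}$. As in Theorem \ref{main}, it follows that every divisible member of Breuil's family lies in $V^{H'}$.

The duals of $V^{H'}$ and $M^{H'}$ are $R'\otimes_R(V^H)^\vee$ and $R'\otimes_RM^\vee$. By Proposition \ref{Vadm} both become $k\bg Y\jg\otimes_R\DD(\pi)$ after inverting $Y$. Hence every divisible member lies in $(M^{H'})^0$.

Conversely, summation over $H'/(H\cdot sH's^{-1})$ identifies $R'\otimes_{\varphi_s,R'}M^{H'}$ with $(\varphi_s^*M)^{H'}$. Under this identification $\theta_s$ restricts to $\id\otimes F'$. Thus $M^{H'}$ is stable under $F'$, as well as under $\xi(\Zp^\times)$, and the transpose of $\id\otimes F'$ is the base change to $R'$ of the transpose of $\theta_s$. This is invertible after inverting $Y$. By Lemma \ref{divpart}, $(M^{H'})^0$ belongs to Breuil's family. It is therefore the largest divisible member, and we obtain the stated isomorphism of $(\varphi,\Gamma)$-modules.
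\end{proof}

By \cite[Corollary 3.10]{Z2}, base change along $\ell$ corresponds on the Galois side to restriction to the diagonal copy of $\operatorname{Gal}(\overline{\Qp}/\Qp)$ in $\GQpD$. So the Galois representation attached to $\pi$ by Breuil's functor is the diagonal restriction of $\mathbb{V}^\vee\circ\DD(\pi)$.

\begin{thebibliography}{BHHMS}

\bibitem[BLLS]{BLLS} N.~Bergeron, P.~Linnell, W.~L\"uck, R.~Sauer, On the growth of Betti numbers in $p$-adic analytic towers, \emph{Groups Geom. Dyn.} \textbf{8} (2014), 311--329; arXiv:1204.3298.

\bibitem[Br]{Breuil} C.~Breuil, Induction parabolique et $(\varphi,\Gamma)$-modules, \emph{Algebra Number Theory} \textbf{9} (2015), 2241--2291.

\bibitem[BHHMS]{BHHMS} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, Conjectures and results on modular representations of $\GL_n(K)$ for a $p$-adic field $K$, \emph{Mem. Amer. Math. Soc.} (2025); arXiv:2102.06188.

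\bibitem[CKZ]{CKZ} A.~Carter, K.~S.~Kedlaya, G.~Z\'abr\'adi, Drinfeld's lemma for perfectoid spaces and overconvergence of multivariate $(\varphi,\Gamma)$-modules, \emph{Doc. Math.} \textbf{26} (2021), 1329--1393; arXiv:1808.03964.

\bibitem[Co]{Colmez} P.~Colmez, Repr\'esentations de $\GL_2(\Qp)$ et $(\varphi,\Gamma)$-modules, \emph{Ast\'erisque} \textbf{330} (2010), 281--509.

\bibitem[EZ]{EZ} M.~Erd\'elyi, G.~Z\'abr\'adi, Links between generalized Montr\'eal-functors, \emph{Math. Z.} \textbf{286} (2017), 1227--1275; arXiv:1412.5778.

\bibitem[Ha]{Harris} M.~Harris, $p$-adic representations arising from descent on abelian varieties, \emph{Compositio Math.} \textbf{39} (1979), 177--245; correction, ibid.\ \textbf{121} (2000), 105--108.

\bibitem[JZ]{JZ} G.~Jakov\'ac, G.~Z\'abr\'adi, Finiteness properties of generalized Montr\'eal functors with applications to mod $p$ representations of $\GL_n(\Qp)$, arXiv:2501.18396 (2025).

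\bibitem[SV]{SV} P.~Schneider, M.-F.~Vign\'eras, A functor from smooth $o$-torsion representations to $(\varphi,\Gamma)$-modules, in \emph{On certain $L$-functions}, Clay Math. Proc. \textbf{13} (2011), 525--601.

\bibitem[SVZ]{SVZ} P.~Schneider, M.-F.~Vign\'eras, G.~Z\'abr\'adi, From \'etale $P_+$-representations to $G$-equivariant sheaves on $G/P$, in \emph{Automorphic forms and Galois representations}, vol.~2, London Math. Soc. Lecture Note Ser. \textbf{415} (2014), 248--366.

\bibitem[Z1]{Z1} G.~Z\'abr\'adi, Multivariable $(\varphi,\Gamma)$-modules and smooth $o$-torsion representations, \emph{Selecta Math.} \textbf{24} (2018), 935--995; arXiv:1511.01037.

\bibitem[Z2]{Z2} G.~Z\'abr\'adi, Multivariable $(\varphi,\Gamma)$-modules and products of Galois groups, \emph{Math. Res. Lett.} \textbf{25} (2018), 687--721; arXiv:1603.04231.

\end{thebibliography}

\end{document}
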